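# Beyond $1/\sqrt2$: EFX Approximations under Agreement on the Top Items

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approximately EFX allocations of indivisible items among $n$ agents with additive valuations. Markakis and Santorinaios obtained a $2/3$-approximation when the agents agree on which $n$ items are the most valuable. That guarantee has since been overtaken by a factor of $1/\sqrt2\approx0.707$ for all additive instances. We show that agreement on the top $n$ items gives more than the general bound: an allocation that is both $(\sqrt3-1)$-EFX and EF1 can be computed in polynomial time, where $\sqrt3-1\approx0.732$. The agreement need not be exact. If every agent values each item of a common set of $n$ items at least $\gamma$ times as much as any other item, our factor exceeds $1/\sqrt2$ for every $\gamma>1/\sqrt2$. Finally, for each such $\gamma$, our factor is the best that the standard approximation framework can certify from bundles of bounded size.

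## 1 Introduction

When items are indivisible, envy-free allocations may not exist, and much of discrete fair division concerns relaxations of envy-freeness. A central one is envy-freeness up to any item (EFX) [7]. It asks that an agent's envy for a bundle disappear whichever single item is removed from that bundle. Its existence for additive valuations is open, so it is natural to ask for multiplicative approximations.

For several years the best general factor was $\phi-1\approx0.618$ [5, 10]. Markakis and Santorinaios [15] showed that a mild ordinal assumption suffices to pass it. In a *top-$n$ instance*, the $n$ agents agree on the set of the $n$ most valuable items, though not on their order, and nothing is assumed about the other items. For these instances they computed a $2/3$-EFX allocation.

Recently, Vishwa Prakash HV [12] established that $1/\sqrt2$-EFX allocations exist for all additive valuations. To our knowledge, this is now also the best factor for top-$n$ instances. We ask whether agreement on the top items still gives an advantage over the general case.

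### 1.1 Contribution

Our main result (Section 3) is a polynomial-time algorithm that computes a $(\sqrt3-1)$-EFX and EF1 allocation for every top-$n$ instance. This improves on both the $2/3$ of [15] and the $1/\sqrt2$ that follows from [12].

We prove it under a weaker assumption. Suppose that for some common set of $n$ items, every agent values each item in the set at least $\gamma$ times as much as any item outside it. For $1/\sqrt2<\gamma\le1$ we obtain the factor

$$\alpha(\gamma)=\frac{\sqrt{(1+\gamma)(5+\gamma)}-(1+\gamma)}{2}.$$

It increases from $1/\sqrt2$ to $\sqrt3-1$ over this range.

As in [10, 15], we build a partial allocation and complete it by envy cycle elimination. Our partial allocation has at most three items per bundle. In Section 4 we show that no constant bound on the bundle size lets this framework certify a factor above $\alpha(\gamma)$.

Several ingredients come from earlier work.

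- From [15] we take the idea of serving some agents with one top item, while others first receive a lesser item and later a leftover top item.
- Letting an agent take over an item she strongly envies goes back to [5], and comparing single items with pairs at a discount appears in [3].
- Optimal matchings serve as starting points in [10, 12]. Three-item bundles whose owners do not depend on the matched item appear in [12].

The new ingredients are a matching with a truncated objective, and an exchange that makes one agent worse off so that three-item bundles can be formed safely. The proof uses no result of [12].

### 1.2 Related work

EF1 was defined by Budish [6] and is achieved by the algorithm of Lipton et al. [13]. Exact EFX allocations exist for additive valuations with a common ranking [16] and for three additive agents [8]. They need not exist for submodular valuations [1].

Plaut and Roughgarden [16] gave the first approximation, a factor of $1/2$. An earlier version of [12] improved $\phi-1$ to about $0.6477$ in strongly polynomial time, and its current version reaches $1/\sqrt2$. A factor of $2/3$ was obtained in [3] for several restricted settings, including at most seven agents, and in [11] for eight agents.

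Since [15], top-$n$ instances have been studied for chores [9], equal-sized bundles [14], combined share-based and envy-based guarantees [2], and groupwise maximin shares [4].

## 2 Model and Preliminaries

There is a set $N$ of $n$ agents and a set $M$ of $m$ items. Each agent $i$ has a nonnegative additive valuation $v_i$. A *partial allocation* is a tuple of disjoint bundles $(S_i)_{i\in N}$, and it is an *allocation* if the bundles cover $M$. We assume $m>n$, since otherwise giving each agent at most one item is EFX.

### 2.1 Basic definitions

**Definition 1.** Let $\alpha\in[0,1]$. A partial allocation $\mathcal S$ is *$\alpha$-EFX* if $v_i(S_i)\ge\alpha\, v_i(S_j\setminus g)$ for all agents $i,j$ and every $g\in S_j$. It is *$\alpha$-EF1* if, whenever $S_j\neq\emptyset$, the inequality holds for some $g\in S_j$. We omit $\alpha$ when it equals $1$.

The EFX condition applies even to removed items of value zero. Multiplying a valuation by a positive constant affects neither notion.

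**Definition 2.** Let $\gamma\in(0,1]$. A *$\gamma$-top-$n$ instance* comes with a partition $M=T\cup B$, where $|T|=n$ and
$$v_i(t)\ge\gamma\, v_i(b)\qquad\text{for all } i\in N,\ t\in T,\ b\in B.$$
We call the items of $T$ *top items* and those of $B$ *bottom items*.

The case $\gamma=1$ is the setting of [15]. There $T$ need not be given, because any $n$ items with the largest totals $\sum_i v_i(g)$ form a suitable set.

### 2.2 Envy cycle elimination

The envy cycle elimination algorithm (ECE) [13] extends a partial allocation one item at a time. While the envy graph has a cycle, each agent on the cycle takes the bundle she envies. Once the graph is acyclic, some bundle is envied by nobody, and it receives the next item. ECE runs in polynomial time, never removes an item from a bundle, and never lowers an agent's value for her own bundle.

## 3 Agreement on top items

### 3.1 The approximation framework

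We use the following framework and include its short proof.

**Theorem 1** ([10]; see also [15]). *Let $\mathcal S$ be an $\alpha$-EFX partial allocation such that $v_i(S_i)\ge\beta\, v_i(g)$ for every agent $i$ and every unallocated item $g$, where $\beta>0$. Then ECE extends $\mathcal S$ to a $\min\{\alpha,\frac{\beta}{\beta+1}\}$-EFX allocation. If $\mathcal S$ is $\gamma$-EF1, so is the output.*

*Proof.* Let $\mathcal A$ be the output, and fix agents $i,j$. If $A_j$ is a bundle of $\mathcal S$, both guarantees carry over because $v_i(A_i)\ge v_i(S_i)$. Otherwise, let $g$ be the last item added to $A_j$. The bundle was unenvied at that moment, so $v_i(A_j\setminus g)\le v_i(A_i)$. Hence the EF1 condition holds, and $v_i(A_j)\le(1+1/\beta)\,v_i(A_i)$. ∎

### 3.2 An algorithm under a common top-$n$ set

Fix $\gamma\in(1/\sqrt2,1]$. Define $\kappa$, $r>1$ and $c$ by
$$\kappa=1+\gamma,\qquad r(r-1)\kappa=1,\qquad c=r-1.$$
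Then $1/r=\alpha(\gamma)$ and $\frac{1+\sqrt3}{2}\le r<\sqrt2$, so $1/3<c<1/2$. For $\gamma=1$ we have $\kappa=2$, $r\approx1.366$ and $c\approx0.366$.

We will use the identities
$$r\kappa=\frac1c,\qquad r\gamma+1=r(r\kappa-1)=\frac{1-c^2}{c},\tag{1}$$
and the inequalities
$$r\gamma>1,\qquad r\gamma+c\kappa>\kappa,\qquad \kappa+1>\frac1c.\tag{2}$$
In (2), the left sides exceed the right sides by $(2-r^2)/c$, $(2-r^2)/r$ and $1-1/r$, respectively.

We aim to apply Theorem 1 with $\alpha=1/r$ and $\beta=1/c$. Here is the intuition for $\gamma=1$. Since $\beta>2$, an agent with nearly equal values for many items needs three of them. Her bundle $\{t,b,g\}$ may then be unacceptable to an agent who holds a single top item and values both $t$ and $b$ highly. We let the objecting agent take $b$, and the first agent falls back on $g$. The first agent may lose value, so this could upset other comparisons or lead to cycling. The initial matching is chosen to prevent both.

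**Algorithm 1.**

**Phase 1 (content agents).** Let $\sigma_i=\max_{b\in B}v_i(b)$. While some agent $i$ without an item has $\sigma_i\le c\,v_i(t)$ for some unallocated $t\in T$, give her her favorite unallocated top item and call her *content*.

Let $N'$ and $T'$ be the remaining agents and top items, so $|N'|=|T'|$. Phases 2–4 involve only $N'$. Each $i\in N'$ has $\sigma_i>0$, and we divide $v_i$ by $\sigma_i$. Thus
$$0\le v_i(b)\le1,\qquad \gamma\le v_i(t)<1/c=r\kappa\qquad(i\in N',\ b\in B,\ t\in T').\tag{3}$$

Define the *score* of an item for $i\in N'$ by
$$s_i(t)=v_i(t)\quad(t\in T'),\qquad s_i(b)=r\,(\gamma+v_i(b))\quad(b\in B).$$
The score of $b$ is $r$ times the value that $i$ is guaranteed from $b$ together with any top item. All scores are at most $1/c$. Since $s_i(b)\ge r\kappa\, v_i(b)$,
$$v_i(b)\le c\,s_i(b)\qquad(b\in B).\tag{4}$$

**Phase 2 (matching).** An *assignment* is an injective map $f:N'\to T'\cup B$. Let $H(f)$ be the set of agents $i$ with $f(i)\in T'$ and $v_i(f(i))\ge\kappa$. Compute an assignment $f^*$ that lexicographically maximizes
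$$\Big(\ \sum_{i\in N'}\min\{s_i(f(i)),\kappa\},\quad |H(f)|,\quad \sum_{i\in H(f)}v_i(f(i))\ \Big),\tag{5}$$
and give $f^*(i)$ to agent $i$. Call $i$

- *low* if $s_i(f^*(i))<\kappa$;
- *anchored* if $i\in H(f^*)$;
- *floating* otherwise, in which case she holds a bottom item of score at least $\kappa$.

Let $U$ be the set of top items left unassigned by $f^*$. Put $\rho_i=\max_{t\in U}v_i(t)$, with $\rho_i=0$ if $U=\emptyset$. These remain fixed.

**Phase 3 (exchanges).** Low agents take no part in this phase, while the others may switch between anchored and floating. We use the following notation for the current state.

- Agent $i$ holds at most one top item $t_i$ and at most one bottom item $b_i$.
- Her *score* $u_i$ is $s_i(b_i)$ if she holds a bottom item, and $s_i(t_i)$ otherwise.
- An anchored agent is *bare* if she holds no bottom item.
- The *pool* $P$ is the set of unallocated bottom items.

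A floating agent $j$ is *needy* if some $g\in P$ has $v_j(g)>c\,(\gamma+v_j(b_j))$, or equivalently
$$s_j(g)>r\gamma+c\,u_j.\tag{6}$$
We call such a $g$ a *witness* for $j$.

Apply the following rules, in any order, until none applies.

- **E1.** Suppose $i$ is anchored or floating and $s_i(g)>u_i$ for some $g\in P$. Then $i$ takes $g$ and returns her previous bottom item, if any, to the pool.
- **E2.** Suppose $k$ is floating, $i$ is anchored and not bare, and $v_k(t_i)>u_k$. Then $k$ returns $b_k$ to the pool, takes $t_i$, and becomes anchored. Agent $i$ keeps $b_i$ and becomes floating.
- **E3.** Suppose $i$ is bare, $j$ is needy with witness $g$, and $\rho_i+v_i(b_j)>r\,v_i(t_i)$. Then $i$ adds $b_j$ to her bundle, and $j$ takes $g$ in its place.

**Phase 4 (leftover top items).** Let $W$ be the set of agents without a top item. These are the floating agents and the low agents who hold a bottom item. Note that $|W|=|U|$.

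- **(a)** While there are an unserved $j\in W$ and an unallocated $t\in U$ with $v_j(g)\le c\,(v_j(t)+v_j(b_j))$ for all $g\in P$, give $j$ her favorite unallocated item of $U$.
- **(b)** Let $W^*\subseteq W$ and $U^*\subseteq U$ be the agents and items left after (a). In any order, give each agent of $W^*$ an arbitrary unallocated item of $U^*$ and, if one remains, her favorite unallocated bottom item.

**Phase 5.** Complete the allocation by ECE.

**Theorem 2.** *For every fixed $\gamma\in(1/\sqrt2,1]$ and every $\gamma$-top-$n$ instance, Algorithm 1 computes in polynomial time an allocation that is $\alpha(\gamma)$-EFX and $\gamma$-EF1.*

**Corollary 1.** *If the agents agree on the set of the top $n$ items, an allocation that is $(\sqrt3-1)$-EFX and EF1 can be computed in polynomial time.*

The next two subsections prove Theorem 2.

### 3.3 Analysis of the exchanges

Call a state of Phase 3 *valid* if the following hold.

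1. Each low agent $k$ holds exactly $f^*(k)$.
2. Each anchored agent holds one top item, worth at least $\kappa$ to her, and at most one bottom item. The set of top items held by anchored agents is the same as after Phase 2.
3. Each floating agent holds one bottom item and nothing else.
4. Each bottom item held by an anchored or floating agent has score at least $\kappa$ for her.

The initial state is valid. In a valid state, every agent who is not low has $u_i\ge\kappa$. By (2) and (6), a witness for a needy agent therefore has score greater than $\kappa$ for her.

The truncation in (5) makes every valid state optimal for the first two objectives. The next lemma records the consequences.

**Lemma 1.** *In every valid state:*

*(a) A low agent $k$ has $s_k(x)\le u_k$ whenever $x\in U\cup P$, or $x$ is the top item of an anchored agent who is not bare, or $x$ is the item of a needy agent.*

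*(b) A floating agent $j$ has $\rho_j<\kappa$.*

*Proof.* Let $f$ assign each anchored agent her top item and every other agent of $N'$ her only item. Low agents have the same items as in $f^*$, all others have score at least $\kappa$ under $f$, and the number of anchored agents is unchanged. So $f$ and $f^*$ agree in the first two coordinates of (5). No item of $U\cup P$, and no bottom item of an anchored agent, is used by $f$.

(a) Suppose $s_k(x)>u_k$, and reassign $k$ to $x$. If $x$ is the top item of an anchored agent $i$, also reassign $i$ to $b_i$. If $x$ is the item of a needy agent, also reassign that agent to a witness. A displaced agent still has score at least $\kappa$. The term of $k$ in the first coordinate strictly increases, because $u_k<\kappa$. This contradicts the choice of $f^*$.

(b) If $\rho_j\ge\kappa$, reassign $j$ to her favorite item of $U$. The first coordinate is unchanged and the second increases, again a contradiction. ∎

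**Lemma 2.** *Every state of Phase 3 is valid, and every anchored agent $i$ satisfies $\rho_i\le v_i(t_i)$.*

*Proof.* Assume that all states so far are valid, and let $i$ be anchored. If $\rho_i<\kappa$, the inequality is immediate. If $\rho_i\ge\kappa$, then $i$ has never been floating, by Lemma 1(b), so she still holds $f^*(i)$. If $\rho_i$ exceeded $v_i(f^*(i))$, moving her to her favorite item of $U$ would improve the third coordinate of (5) and preserve the first two. So $\rho_i\le v_i(t_i)$.

We now check that the next state is valid. In E1, the new item has score above $u_i\ge\kappa$. In E2, the item $t_i$ passes to an agent who values it above $u_k\ge\kappa$, and $i$ retains a bottom item of score at least $\kappa$. In E3, agent $j$ receives a witness, which has score above $\kappa$ for her. Moreover,
$$v_i(b_j)>r\,v_i(t_i)-\rho_i\ge c\,v_i(t_i),$$
so (4) gives
$$s_i(b_j)>v_i(t_i)\ge\kappa.\tag{7}$$
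Thus every rule preserves validity. ∎

**Lemma 3.** *For fixed $\gamma$, Phase 3 ends after $O(n^2m)$ exchanges.*

*Proof.* Consider the potential
$$\Psi=\sum_{i\in N'\text{ not low}}\frac1{u_i}\;+\;\big|\{i: i\text{ is bare and }\rho_i\ge\kappa\}\big|.$$
We have $0\le\Psi\le2n$.

Rules E1 and E2 strictly raise one agent's score and leave all other scores unchanged. An agent becomes bare only through E2, and she was floating before, so she has $\rho_k<\kappa$ by Lemma 1(b). Hence neither rule increases $\Psi$.

Now consider an application of E3. Write $h=v_i(t_i)\in[\kappa,1/c)$ and $s=u_j\in[\kappa,1/c]$. By (6), the term of $j$ in the sum increases by less than
$$\lambda(s)=\frac1{r\gamma+cs}-\frac1s.$$
We have $\lambda'(s)=s^{-2}-c\,(r\gamma+cs)^{-2}>0$, because
$$(r\gamma+cs)/s\ge c\,(r\gamma+1)>2c>\sqrt c.$$
Therefore, by (1),
$$\lambda(s)\le\lambda(1/c)=\frac{c}{1-c^2}-c<\frac16.$$

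**Case 1: $\rho_i\ge\kappa$.** The second part of $\Psi$ drops by $1$, and the term of $i$ in the sum decreases by (7). So $\Psi$ drops by more than $5/6$.

**Case 2: $\rho_i<\kappa$.** Here $v_i(b_j)>rh-\kappa$, so the new score of $i$ exceeds $r(\gamma+rh-\kappa)=r(rh-1)$. Her term decreases by more than
$$\delta(h)=\frac1h-\frac1{r(rh-1)}.$$
On $[\kappa,1/c)$ we have $0<rh-1<h$, so $\delta'(h)=(rh-1)^{-2}-h^{-2}>0$. By (1),
$$\delta(h)\ge\delta(\kappa)=rc-\frac{c}{1-c^2}.$$
Thus $\Psi$ drops by more than
$$\varepsilon=rc+c-\frac{2c}{1-c^2}=\frac{c^2(2-r^2)}{1-c^2}>0.$$

Since $\varepsilon<5/6$, rule E3 is applied at most $2n/\varepsilon$ times. (For $\gamma=1$, we have $\varepsilon>1/50$.) Each agent's score takes at most $m$ values, so any run of consecutive applications of E1 and E2 has length at most $nm$. ∎

### 3.4 Analysis of the partial allocation

From now on, $P$, $u_i$, $b_i$ and the labels *anchored*, *floating*, *bare* and *needy* refer to the end of Phase 3. By Lemma 1(a), and because E1 does not apply,
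$$s_i(g)\le u_i\qquad(i\in N',\ g\in P).$$
Together with (4), this gives, for every $g\in P$,
$$v_i(g)\le\begin{cases}c\,v_i(t_i)&\text{if $i$ holds no bottom item,}\\ v_i(b_i)&\text{otherwise.}\end{cases}\tag{8}$$

**Lemma 4.** *Every $j\in W^*$ is needy, and $v_j(t)<(r\kappa-1)\,v_j(b_j)$ for all $t\in U^*$.*

*Proof.* The set $U^*$ is nonempty because $|U^*|=|W^*|$. Take any $t\in U^*$. Since Phase 4(a) has stopped, some $g\in P$ satisfies
$$v_j(g)>c\,(v_j(t)+v_j(b_j)).$$
By (8), $v_j(g)\le v_j(b_j)$. Using $1/c=r\kappa$, we obtain the claimed bound on $v_j(t)$.

Since $v_j(t)\ge\gamma$, the item $g$ also satisfies (6). Then $u_j\ge s_j(g)>r\gamma+c\,u_j$, so $u_j>r\gamma/(1-c)>\kappa$ by (2). Hence $j$ is not low. She is therefore floating, and $g$ is a witness for her. ∎

*Proof of Theorem 2.* Let $\mathcal S$ be the partial allocation after Phase 4, and let $t_i$ now denote the top item in $S_i$. Each bundle has exactly one top item and at most two bottom items. The bundles with more than one item have the following forms.

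- A *pair* is $\{t,b\}$, where $t\in U$ or $t$ belongs to an anchored agent who is not bare.
- A *triple* is $\{t,b,g\}$, where $t\in U^*$, $g\in P$, and $b$ is the item of a needy agent (Lemma 4).

We prove four statements for every agent $i$.

- **(A)** $v_i(g)\le c\,v_i(S_i)$ for every unallocated item $g$.
- **(B)** $v_i(S_j\cap B)\le v_i(S_i)/\gamma$ for every $j$.
- **(C)** $v_i(t)\le r\,v_i(S_i)$ for the top item $t$ of every pair.
- **(D)** $v_i(t)+\max\{v_i(b),v_i(g)\}\le r\,v_i(S_i)$ for every triple $\{t,b,g\}$.

A content agent values each item of $T'$ at most $v_i(S_i)$ and each bottom item at most $c\,v_i(S_i)$. Since $2c<1$, all four statements hold for her. So let $i\in N'$. By (3) and the definition of scores,
$$u_i\le r\,v_i(S_i).\tag{9}$$

*Proof of (A).* Every unallocated item $g$ lies in $P$.

- If $S_i=\{t_i\}$, apply (8).
- If $i$ was served in Phase 4(a), the claim follows from the condition of that step.
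- If $i$ is anchored and not bare, (8) gives $v_i(S_i)\ge\kappa+v_i(g)$.
- If $i\in W^*$, then $g$ was available when she chose her third item. With (8), this gives $v_i(S_i)\ge\gamma+2v_i(g)$.

In the last two cases, $v_i(g)\le1$ implies $v_i(S_i)\ge(\kappa+1)\,v_i(g)$, and (2) yields the claim.

*Proof of (B).* If $S_j$ has at most one bottom item, the claim follows from Definition 2, because $S_i$ contains a top item. So consider a triple $\{t,b,g\}$.

- If $i$ is low and $S_i=\{t_i\}$, Lemma 1(a) and (4) give $v_i(b)+v_i(g)\le2c\,v_i(S_i)\le v_i(S_i)$.
- If $i$ is anchored, then $v_i(b)+v_i(g)\le2\le\kappa/\gamma\le v_i(S_i)/\gamma$.
- If $i\in W$, then (8) gives $v_i(b)+v_i(g)\le1+v_i(b_i)\le(\gamma+v_i(b_i))/\gamma\le v_i(S_i)/\gamma$.

*Proof of (C).* If $i$ is anchored, then $v_i(t)<r\kappa\le r\,v_i(S_i)$. Otherwise, by (9), it suffices to show $v_i(t)\le u_i$. For a low agent this is Lemma 1(a). For a floating agent it follows from Lemma 1(b) when $t\in U$, and from the fact that E2 does not apply when $t$ belongs to an anchored agent.

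*Proof of (D).* We distinguish four cases.

**Case 1: $i$ is low and $S_i=\{t_i\}$.** By Lemma 1(a), each of $t,b,g$ has score at most $u_i=v_i(S_i)$. So $v_i(t)\le v_i(S_i)$, and by (4) each of $b,g$ is worth at most $c\,v_i(S_i)$.

**Case 2: $i$ is bare.** Lemma 2 gives $v_i(t)\le\rho_i\le v_i(t_i)$. With (8), this yields $v_i(t)+v_i(g)\le r\,v_i(t_i)$. The item $b$ belongs to a needy agent and E3 does not apply, so also $v_i(t)+v_i(b)\le\rho_i+v_i(b)\le r\,v_i(t_i)$.

**Case 3: $i$ is anchored and not bare, or was served in Phase 4(a).** Then $S_i=\{t_i,b_i\}$. We have $v_i(t)\le v_i(t_i)$, either by Lemma 2 or because $i$ chose $t_i$ while $t$ was available. It remains to show
$$\max\{v_i(b),v_i(g)\}\le c\,v_i(t_i)+r\,v_i(b_i).$$
If $i$ is low, Lemma 1(a) bounds the left side by $v_i(b_i)$. Otherwise $s_i(b_i)\ge\kappa$, so the right side is at least $c\gamma+\kappa-r\gamma=1$, and (3) applies.

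**Case 4: $i\in W^*$.** Put $y=v_i(b_i)\le1$. By Lemma 4 and $r\gamma>1$,
$$v_i(t)+\max\{v_i(b),v_i(g)\}<(r\kappa-1)y+1=ry+(r\gamma-1)y+1\le r(y+\gamma)\le r\,v_i(S_i).$$

This proves (A)–(D). Removing the top item from a bundle is covered by (B), since $1/\gamma<r$. Removing a bottom item is covered by (C) or (D). Hence $\mathcal S$ is $(1/r)$-EFX, and by (B) it is $\gamma$-EF1. By (A), Theorem 1 applies with $\beta=1/c$. Since $\beta/(\beta+1)=1/r$, the output is $\alpha(\gamma)$-EFX and $\gamma$-EF1.

It remains to bound the running time. Phase 2 is an assignment problem whose edge weights are vectors of length three, compared lexicographically. The Hungarian method only adds, subtracts and compares weights, so it solves this problem with polynomially many operations. Lemma 3 bounds the length of Phase 3, and the other phases are clearly polynomial. For rational $\gamma$ and rational valuations, all numbers lie in $\mathbb Q(r)$, which has degree at most two over $\mathbb Q$. They have polynomial size and can be compared exactly. ∎

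## 4 Limits of the framework

The partial allocation of [15] has at most two items per bundle, and ours has at most three. One might hope that four or five items would give a better factor. The next result rules this out.

**Theorem 3.** *Let $\gamma\in(1/\sqrt2,1]$, $k\ge1$ and $n\ge k+2$. There is a $\gamma$-top-$n$ instance in which every partial allocation that has at most $k$ items per bundle and meets the hypotheses of Theorem 1 with parameters $\alpha,\beta$ satisfies*
$$\min\Big\{\alpha,\frac{\beta}{\beta+1}\Big\}\le\alpha(\gamma).$$

*Proof.* The top items are $n-1$ *large* items, worth $r\kappa=1/c$ to everyone, and one item worth $\gamma$ to everyone. The bottom items are $g_1,\dots,g_n$, where $g_i$ is worth $1$ to agent $i$ and $0$ to all others.

Suppose that such a partial allocation $\mathcal S$ has $\alpha>1/r$ and $\beta>1/c$. Some agent $p$ holds no large item, so $v_p(S_p)\le\kappa$. The condition involving $\beta$, applied to $p$, forces every large item to be allocated. Since $\alpha\cdot r\kappa>\kappa$, the $\alpha$-EFX condition for $p$ forces every large item to form a bundle by itself.

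Thus each agent $i\ne p$ holds just one large item and has value $1/c<\beta\,v_i(g_i)$. So $g_i$ must be allocated, and it can only belong to $S_p$. This gives $|S_p|\ge n-1>k$, a contradiction. ∎

Theorem 3 limits only the method. The instance has an exact EFX allocation, in which $n-1$ agents receive one large item each and the last agent receives everything else.

## 5 Conclusions

We have shown that agreement on the top $n$ items yields a $(\sqrt3-1)$-EFX allocation in polynomial time, and that approximate agreement is enough to exceed the general factor of $1/\sqrt2$. Our results do not improve the factor for arbitrary additive valuations.

A natural next target is $3/4$ for top-$n$ instances. By Theorem 3, reaching it requires either partial allocations with bundles of unbounded size or a completion step stronger than Theorem 1. The completion procedure of [12], which may return allocated items to the pool, is one candidate.
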